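\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Quantized pumping of charge into a superconducting lead
under Coulomb blockade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the charge that a slow cycle of arbitrary amplitude pumps
from a normal lead into a superconducting lead through a quantum dot
with Coulomb repulsion $U$. The charge is known to be $2e$ for $U=0$,
and Coulomb blockade has been thought to forbid the process. We show
that it does not. The two Coulomb resonances join into a single line,
the singlet-doublet boundary, and a contour that encircles this line
pumps $2e$ for every finite $U$ and every gap. The error is cubic in
the residual coupling to the normal lead, whereas it is linear for two
normal leads. A contour that cuts the line pumps a charge fixed by the
electron and hole weights of the subgap state, and this gives a second
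plateau at $e$ in the Kondo regime. For a large gap we solve the problem
for all contours and couplings, and we bound the deviation from $2e$ at
finite temperature and finite period.
\end{abstract}

\maketitle

A slow cyclic change of the parameters of a conductor drives charge
through it at zero bias~\cite{thouless,brouwer}. For a pinched double
barrier between normal leads, the charge per cycle is quantized when the
contour surrounds the resonance line~\cite{levinson}. Wang and
Wang~\cite{wang} and, independently, Blaauboer~\cite{blaauboer} found
that such a contour pumps $2e$ when one lead is superconducting. Both
calculations are for noninteracting electrons and a vanishingly narrow
resonance. Both papers also argue that a charging energy should stop the
pump, because Andreev reflection needs two electrons and the dot admits
one at a time. This is a conjecture in Ref.~\onlinecite{wang} and a
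conclusion in Ref.~\onlinecite{blaauboer}. Interacting pumps with normal
leads have since been studied in detail~\cite{aono,split05,sela}. With a
superconducting lead, the calculations known to us are for weak pumping.
They use slave-boson mean-field theory at $U=\infty$~\cite{split07} or
an expansion in the normal coupling at infinite gap~\cite{hiltscher}. A
quantized current has been predicted for a driven Cooper pair
splitter~\cite{brange}, but there the two electrons avoid the repulsion
by occupying different dots. In this paper we treat strong pumping
through one interacting level, with no approximation in $U$. We find
that the value $2e$ survives for every finite $U$ and every gap, and we
identify the contours that give it and the size of the error. We also
find a plateau at $e$. The expected suppression occurs when the coupling
to the superconductor is small compared with both $U$ and the gap.

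Our pump is an Anderson dot between a single-channel normal lead $N$ and
a BCS lead $S$ with gap $\Delta$, both with wide bands. We set
$\hbar=k_B=v_F=1$ and unfold each lead into a chiral field that is
incoming for $x<0$. With the Nambu spinors
$D=(d_\uparrow,d_\downarrow^\dagger)^T$ and
$\Psi=(\psi_\uparrow,-\psi_\downarrow^\dagger)^T$, the Hamiltonian is
\begin{align}
H={}&\xi D^\dagger\tau_zD+\frac U2(\hat n-1)^2
-\Delta\!\int\! dx\,\Psi_S^\dagger(x)\tau_x\Psi_S(-x)\nonumber\\
&+\sum_{\ell=N,S}\Big\{-i\!\int\! dx\,
\Psi_\ell^\dagger\partial_x\Psi_\ell\nonumber\\
&\qquad\qquad+\sqrt{2\Gamma_\ell}\,
[\Psi_\ell^\dagger(0)D+{\rm H.c.}]\Big\}.
\label{H}
\end{align}
Here $\hat n$ is the dot occupation, $\xi$ is the level position measured
from the middle of the Coulomb valley, and $\Gamma_\ell$ are half-widths.
The pumping parameters are $\xi$, $\Gamma_N$ and $\Gamma_S$. The two
barrier heights of Ref.~\onlinecite{wang} control all three, so their
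cycle is one curve in this space. We shall often use the fact that every
term of $H$, apart from those with $\xi$ and $\Delta$, is invariant under
a common SU(2) rotation of the spinors.

The ground state at $\Gamma_N=0$ is well known~\cite{yoshioka,bauer}. It
is a spin doublet inside a bounded dome in the $(\xi,\Gamma_S)$ plane and
a singlet outside. The feet of the dome are the Coulomb resonances
$\xi=\pm U/2$. Its top is at $\Gamma_S=U/2$ for $\Delta\gg U$. For
$\Delta\ll U$ the boundary lies where the Kondo temperature is of order
$\Delta$, which puts the top at $\Gamma_S\simeq\pi U/[8\ln(U/\Delta)]$.

Our adiabatic, zero-temperature results use two known facts. The first is
that the dot is a local Fermi liquid for
$\Gamma_N>0$~\cite{tanaka,oguri}. This means that the interaction
self-energy $\Sigma(\omega)$ is Hermitian at $\omega=0$, and that the
Friedel sum rule~\cite{langreth} holds whenever a particle number is
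conserved. It is true to all orders in $U$ by the usual phase-space
argument, because the normal lead makes the unperturbed propagator
regular at $\omega=0$. The superconductor contributes the self-energy
$\Gamma_S(\Delta\tau_x-\omega)/\sqrt{\Delta^2-\omega^2}$, so the retarded
Green's function of the dot at the Fermi level is
\begin{equation}
G^{-1}=i\Gamma_N-{\bf h}\cdot\boldsymbol\tau,\qquad
{\bf h}\cdot\boldsymbol\tau=\xi\tau_z+\Gamma_S\tau_x+\Sigma(0).
\label{G}
\end{equation}
Spin rotation symmetry, $G(\omega)=-\tau_yG^*(-\omega)\tau_y$, makes
$\Sigma(0)$ traceless. Time reversal symmetry gives $h_y=0$.

The second fact is the current formula of Splettstoesser
{\it et al.}, Eq.~(1) of Ref.~\onlinecite{split07}, whose vertex
correction vanishes for a Fermi liquid at zero temperature. It gives the
electron current from the normal lead into the dot as
\begin{align}
I&=-\frac{e}{2\pi}{\rm Re\,Tr}\Big[\tau_z
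\frac{d(2\Gamma_NG)}{dt}G^{-1}G^\dagger\Big]\nonumber\\
&=\frac{e}{2\pi}{\rm Im\,Tr}\,[\tau_z\dot{\cal S}{\cal S}^\dagger],
\label{I}
\end{align}
where ${\cal S}=1-2i\Gamma_NG$ is the reflection matrix and we have used
$G^{-1}G^\dagger={\cal S}^\dagger$.

To integrate Eq.~(\ref{I}) we write
${\cal S}=\exp(i\pi\nu\,{\bf m}\cdot\boldsymbol\tau)$, where
\begin{equation}
{\bf m}=\frac{\bf h}{|{\bf h}|},\qquad
\cot\frac{\pi\nu}{2}=\frac{|{\bf h}|}{\Gamma_N},\qquad 0\le\nu\le1,
\label{nu}
\end{equation}
and we put $q=m_z$. Differentiation gives
\begin{align}
\dot{\cal S}{\cal S}^\dagger=i\big[&\pi\dot\nu\,{\bf m}
+\tfrac12\sin(2\pi\nu)\,\dot{\bf m}\nonumber\\
&+\sin^2(\pi\nu)\,\dot{\bf m}\times{\bf m}\big]\cdot\boldsymbol\tau .
\end{align}
The last vector points along $y$ and drops out of the trace. Hence
\begin{equation}
I=e\Big[q\dot\nu+\frac{\sin2\pi\nu}{2\pi}\,\dot q\Big],
\label{I2}
\end{equation}
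and integration by parts over one cycle yields
\begin{equation}
Q=-e\oint F(\nu)\,dq,\qquad F(\nu)=\nu-\frac{\sin2\pi\nu}{2\pi}.
\label{Q}
\end{equation}
At a point where ${\bf h}=0$, $q$ may jump, and the jump is counted with
$F(1)=1$. Equation~(\ref{Q}) holds for any $U$, $\Delta$ and contour. The
function $F$ increases from 0 to 1 and obeys
$F(\nu)\le(2\pi^2/3)\nu^3$.

For comparison we first recall what happens when lead $S$ is normal. At
fixed couplings only one combination of the two leads is attached to the
dot. A change $dn$ of the occupation therefore draws the charge
$e\,dn\,\Gamma_N/(\Gamma_N+\Gamma_S)$ from lead $N$. Suppose that we fill
the dot at $\Gamma_S=0$ and empty it with a residual $\Gamma_N$,
switching the contacts far from resonance. The pumped charge is then
$2e\Gamma_S/(\Gamma_N+\Gamma_S)$ for any $U$, so the error is linear in
$\Gamma_N$.

We now run the same cycle with the superconductor. In the loading stroke
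$\Gamma_S=0$, and $\xi$ goes from above $U/2$ to below $-U/2$. Charge is
conserved on this stroke, so $h_x=0$ and the Friedel sum rule gives
$h_z=\Gamma_N\cot(\pi n/2)$. Thus $q$ is constant, except for a jump from
$1$ to $-1$ at $n=1$, where $\nu=1$. By Eq.~(\ref{Q}),
\begin{equation}
Q=2e-e\int_{\rm unload}F(\nu)\,dq
\label{Q2}
\end{equation}
exactly, however open the normal contact is during loading.

Let the unloading stroke return above the dome with a small $\Gamma_N$.
At $\Gamma_N=0$ the ground state on this path is a singlet, and all
states of odd parity lie higher by at least some $E_A>0$. The spectral
representation of $G$ has total weight one, so $\|G\|\le1/E_A$, that is,
$|{\bf h}|\ge E_A$. Equation~(\ref{nu}) then gives
$\nu\le2\Gamma_N/\pi E_A$. To leading order in $\Gamma_N$ we obtain
\begin{equation}
|Q-2e|\le\frac{16e}{3\pi}\Big(\frac{\Gamma_N}{E_A}\Big)^3
\int_{\rm unload}|dq| .
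\label{cubic}
\end{equation}
{\it The pumped charge is therefore quantized at $2e$ for every finite
$U$ and every $\Delta$.} For $\Delta\ll U$ the top of the dome is far
below $U$, so the whole cycle can be run with
$\Gamma_N,\Gamma_S\ll U$. The cubic power in Eq.~(\ref{cubic}) cannot be
improved. For $U=0$ and a sweep of $\xi$ at fixed $\Gamma_S$ we have
$|{\bf h}|=\Gamma_S/\sqrt{1-q^2}$, and Eq.~(\ref{Q2}) gives
$2e-Q\simeq2e(\Gamma_N/\Gamma_S)^3$.

A second quantized value follows from symmetry. At $\xi=0$ the
Hamiltonian is invariant under rotations about $\tau_x$, so $h_z=0$ and
$q=0$. Let the loading stop at $\xi=0$, and let the contour rise along
this line until it is above the dome. Then $q$ jumps from 1 to 0 at
$\nu=1$ and stays at 0, whatever the couplings are. If the rest of the
contour is outside the dome, $Q=e$ with the same error~(\ref{cubic}). We
show below that the Kondo effect removes the need to tune $\xi$ to zero.

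For $\Delta\to\infty$ the charge can be found for all contours and
couplings. Lead $S$ then reduces to the term
$\Gamma_SD^\dagger\tau_xD$. Put $\xi=b\cos\theta$ and
$\Gamma_S=b\sin\theta$. As observed by Tanaka, Kawakami and
Oguri~\cite{tanaka}, rotating $D$ and $\Psi_N$ through $\theta$ gives the
ordinary one-lead Anderson model with $\xi$ replaced by $b$. Let $n_A(b)$
be the ground-state occupation of that model, which is known from the
Bethe ansatz~\cite{bethe}. The Friedel sum rule in the rotated basis
gives
\begin{equation}
\nu=n_A(b),\qquad q=\cos\theta ,
\label{large}
\end{equation}
and Eq.~(\ref{Q}) becomes an explicit line integral. For a clockwise
contour at fixed $\Gamma_N$ that bounds a region $A$ of the
$(\xi,\Gamma_S)$ plane, Stokes' theorem turns it into
\begin{equation}
Q=e\int_A d\xi\,d\Gamma_S\,\Pi,\qquad
\Pi=\frac{2\Gamma_S}{b^2}\,\chi(b)\sin^2[\pi n_A(b)],
\label{Pi}
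\end{equation}
with $\chi=-dn_A/db$. At $U=0$ this is
$\Pi=16\Gamma_S\Gamma_N^3/[\pi(b^2+\Gamma_N^2)^3]$, in agreement with
Eq.~(7) of Ref.~\onlinecite{split07}.

The ground-state energy is concave in the level position, so
$\chi\ge0$ and $\Pi\ge0$. Since $n_A$ falls from 1 at $b=0$ to 0 at
$b=\infty$, the integral of $\Pi$ over the half plane is
\begin{equation}
\int_0^\pi\! d\theta\,\sin\theta\int_0^1\! dn\,2\sin^2\pi n=2 .
\label{sum}
\end{equation}
The interaction thus moves the weight of $\Pi$ without changing its
total. Every simple clockwise contour pumps between $0$ and $2e$, and the
boundary of a half disc of radius $B$ pumps exactly
$2e[1-F(n_A(B))]$. For $\Gamma_N\to0$, $n_A$ becomes a step and $\Pi$
concentrates on the semicircle $b=U/2$, the boundary of the dome.

We next show that this boundary is the resonance line at any gap, and we
find how the charge is distributed along it. Let $\Gamma_N\to0$. Outside
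the dome $\nu\to0$, as we have seen. Inside it the normal lead screens
the spin, while all other scattering is of order $\Gamma_N$, so
${\cal S}\to-1$ and $\nu\to1$. By Eq.~(\ref{I2}) no charge flows in
either region.

Near the boundary only the singlet $|s\rangle$ and the doublet
$|\sigma\rangle$ of the dot and superconductor matter. Define
\begin{equation}
\phi=\langle s|D|\!\uparrow\rangle=(u,v)^T,\qquad Z=|u|^2+|v|^2 .
\end{equation}
Spin rotation symmetry fixes the remaining matrix elements. For a
suitable phase of $|\!\downarrow\rangle$, the projection of $D$ on the
three states is
\begin{equation}
D\to\sqrt Z\,R
\begin{pmatrix}|s\rangle\langle\uparrow\!|\\
|\!\downarrow\rangle\langle s|\end{pmatrix},\qquad
R=\frac1{\sqrt Z}\begin{pmatrix}u&-v^*\\ v&u^*\end{pmatrix}.
\end{equation}
The matrix $R$ is in SU(2) and is constant over the narrow crossing
region, so it can be absorbed into $\Psi_N$. What remains is the
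infinite-$U$ Anderson model with half-width $Z\Gamma_N$. Its Friedel sum
rule gives ${\cal S}=Re^{i\pi\nu\tau_z}R^\dagger$, where $\nu$ is the
probability of the doublet. Hence $\nu$ runs between 0 and 1 at the fixed
value
\begin{equation}
q=\frac{|u|^2-|v|^2}{|u|^2+|v|^2},
\label{bcs}
\end{equation}
which is the BCS charge of the subgap state~\cite{danon}. Integrating
Eq.~(\ref{I2}), we obtain
\begin{equation}
Q=e\sum\,(q_{\rm in}-q_{\rm out}).
\label{cross}
\end{equation}
The sum is over the passages of the contour through the dome, and
$q_{\rm in}$ and $q_{\rm out}$ are the values of Eq.~(\ref{bcs}) at entry
and exit.

The charge $\pm eq$ of a crossing can be checked without
Eq.~(\ref{I}). The projected model conserves the number of rotated
particles, and the incoming state of the lead is invariant under Nambu
rotations. The mean Nambu spin taken from the lead is therefore along
${\bf m}$ and equal to the change of $\nu$. Its $z$ component, which is
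the charge, is $q$ times that change.

At the feet $\xi=\pm U/2$ we have $q=\pm1$. A contour that enters at the
right foot and leaves through the side of the dome at a point with charge
$q$ pumps $e(1-q)$. A cycle that loads two electrons and unloads at a
fixed $\Gamma_S$ below the top pumps $2e(1-q)$, with $q$ taken at the
crossing with $\xi>0$. Here we used the rotation by $\pi$ about $\tau_x$,
which reverses $\xi$ and $q$. It remains to evaluate $q$, and we do so in
three regimes.

For a large gap, Eq.~(\ref{large}) gives $q=2\xi/U$. The two-electron
cycle then has the threshold law
\begin{equation}
Q=\begin{cases}
2e\big[1-\sqrt{1-4\Gamma_S^2/U^2}\,\big],&\Gamma_S<U/2,\\
2e,&\Gamma_S\ge U/2 .
\end{cases}
\label{threshold}
\end{equation}

For small $\Gamma_S$ at any fixed $U/\Delta$ we expand about the right
foot, where $u=1$. Write
$\psi_{k\uparrow}=\alpha_k\gamma_{k\uparrow}
+\beta_k\gamma^\dagger_{k\downarrow}$ and
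$\psi_{k\downarrow}=\alpha_k\gamma_{k\downarrow}
-\beta_k\gamma^\dagger_{k\uparrow}$ in lead $S$, with
$|\alpha_k\beta_k|=\Delta/2E_k$ and $E_k=\sqrt{k^2+\Delta^2}$. The
tunneling amplitude $V$ is normalized by
$\sum_kV^2=(\Gamma_S/\pi)\int dk$. The terms that contribute to
$v=\langle s|d_\downarrow^\dagger|\!\uparrow\rangle$ at order $V^2$ are
\begin{align}
|s\rangle&=\Big[1-\sum_k\frac{V\beta_k}{E_k}
(d_\uparrow^\dagger\gamma_{k\downarrow}^\dagger
-d_\downarrow^\dagger\gamma_{k\uparrow}^\dagger)\nonumber\\
&\qquad+\frac2U\sum_k\frac{V^2\alpha_k\beta_k}{E_k}\,
d_\uparrow^\dagger d_\downarrow^\dagger\Big]|0\rangle,\nonumber\\
|\!\uparrow\rangle&=\Big[d_\uparrow^\dagger
-\sum_k\frac{V\alpha_k}{E_k}\gamma_{k\uparrow}^\dagger\Big]|0\rangle .
\end{align}
The two contributions have the same sign, and
\begin{equation}
|v|=\frac{\Gamma_S}{\pi}\!\int\! dk\,\frac{\Delta}{2E_k}
\Big(\frac{2}{UE_k}+\frac1{E_k^2}\Big)
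=\frac{\Gamma_S}{U}+\frac{\Gamma_S}{\pi\Delta}.
\end{equation}
Since $1-q\simeq2|v|^2$, each enclosed Coulomb resonance contributes
\begin{equation}
Q\simeq2e\,\Gamma_S^2\Big(\frac1U+\frac1{\pi\Delta}\Big)^2 .
\label{small}
\end{equation}
This is the regime that Refs.~\onlinecite{wang} and
\onlinecite{blaauboer} anticipated. Even here the charge remains nonzero
as $U\to\infty$.

For $\Delta\ll\Gamma_S$ the crossing lies in the Kondo regime. Let
$\Phi(x)=\langle s|\Psi_S(x)|\!\uparrow\rangle$. The two states are
degenerate, so the equation of motion of $\Psi_S$ gives
\begin{equation}
-i\partial_x\Phi(x)-\Delta\tau_x\Phi(-x)
+\sqrt{2\Gamma_S}\,\phi\,\delta(x)=0 .
\end{equation}
The bounded solution is $\Phi=\Phi_\pm e^{-\Delta|x|}$ for
$x\gtrless0$, with
\begin{equation}
\Phi_-=i\tau_x\Phi_+,\qquad
\sqrt{2\Gamma_S}\,\phi=i(\Phi_+-\Phi_-).
\label{match}
\end{equation}
These relations are exact. They express $\phi$ through amplitudes at
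distances of order $1/\Delta$, where the dot may be replaced by a spin
with an exchange coupling and a potential~\cite{kww}.

The potential acts only on the charge sector of the
lead~\cite{affleck}. It is removed by the substitution
$\Psi_S(x)=e^{i\delta_c\tau_z{\rm sgn}\,x}X(x)$. The Friedel sum rule
fixes $\delta_c$ through $\pi/2+\delta_c=\pi n_0/2$, where $n_0$ is the
occupation of the same dot at $\Delta=\Gamma_N=0$. The substitution
leaves the pairing term unchanged, and the exchange term is invariant
under all Nambu rotations. The Hamiltonian of $X$ is therefore invariant
under rotations about $\tau_x$, and the two crossing states have definite
quantum numbers under them. It follows that
$\langle s|X(x)|\!\uparrow\rangle$ is an eigenvector of $\tau_x$, with an
eigenvalue $\kappa=\pm1$. Thus
$\Phi_+\propto(e^{i\delta_c},\kappa e^{-i\delta_c})^T$, and
Eq.~(\ref{match}) gives $|u|^2\propto1-\kappa\sin2\delta_c$ and
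$|v|^2\propto1+\kappa\sin2\delta_c$. For $\Delta/\Gamma_S\to0$ we
conclude that
\begin{equation}
|q|=|\sin\pi n_0|\simeq\frac{2\Gamma_S|\xi|}{U^2/4-\xi^2}.
\label{kondo}
\end{equation}
The last form uses the lowest-order occupation in the Coulomb valley. An
electron-hole asymmetry caused by potential scattering is familiar for a
classical spin~\cite{balatsky}. Equation~(\ref{kondo}) gives it for the
quantum spin in terms of a normal-state quantity. Since $n_0\simeq1$
throughout the Kondo regime, a contour around a single Coulomb resonance
pumps $e$, with an error $e|\sin\pi n_0|$, wherever in that regime it
cuts the line.

Finally, we show that the value $2e$ also survives at finite temperature
$T$ and finite period. This argument is for $\Delta\to\infty$ and uses
neither Fermi-liquid theory nor Eq.~(\ref{I}). In the loading stroke we
hold $\Gamma_S=0$, $\Gamma_N=\Gamma$ and $\xi=-B$ for a time $t_0$. In
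the unloading stroke we set $\Gamma_N=0$ and vary $\xi$ and $\Gamma_S$ in
any way. The empty and doubly occupied states then form a two-level
system with Hamiltonian $\xi\tau_z+\Gamma_S\tau_x$, up to a constant. Let
$\lambda$ be the probability that a doubly occupied dot is still doubly
occupied at the end of this stroke. We claim that in every cycle, from
any initial state of the dot, the mean charge delivered to the
superconductor obeys
\begin{equation}
0\le2e-Q\le e\,(10\eta+4\lambda),
\label{bound}
\end{equation}
where
\begin{equation}
\sqrt\eta=\Big(1+\frac U{2\Gamma}\Big)
\sqrt{\frac{2\Gamma}{\pi B}+e^{-B/2T}}+2e^{-\Gamma t_0}.
\label{eta}
\end{equation}

During loading, the exact Heisenberg equation of the dot is
\begin{equation}
i\dot d_\sigma=(-B+W-i\Gamma)d_\sigma+\sqrt{2\Gamma}\,a_\sigma(t).
\end{equation}
Here $a_\sigma$ is the free thermal field arriving from the lead. The
operator $W(t)=U[\hat n_{-\sigma}(t)-\frac12]$ is Hermitian, has norm
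$U/2$, and commutes with $d_\sigma(t)$. Let $c(t)$ be the stationary
solution of the same equation with $W=0$. With $f$ the Fermi function,
\begin{equation}
p\equiv\langle cc^\dagger\rangle
=\int\frac{d\omega}{\pi}\frac{\Gamma[1-f(\omega)]}{(\omega+B)^2+\Gamma^2}
\le\frac{2\Gamma}{\pi B}+e^{-B/2T},
\end{equation}
as one sees by splitting the integral at $\omega=-B/2$. In the difference
$y=d_\sigma^\dagger-c^\dagger$ the incoming field cancels:
\begin{equation}
\dot y=i(W-B)y-\Gamma y+iWc^\dagger .
\end{equation}
Define $|O|=\langle O^\dagger O\rangle^{1/2}$ for any operator $O$. The
first term on the right does not change $|y|$, because $W$ is Hermitian.
The Cauchy-Schwarz inequality therefore gives
\begin{equation}
\frac{d|y|^2}{dt}\le-2\Gamma|y|^2+U\sqrt p\,|y| .
\end{equation}
Initially $|y|\le2$, so
$|y(t_0)|\le2e^{-\Gamma t_0}+U\sqrt p/2\Gamma$. Hence
$1-\langle\hat n_\sigma\rangle=|d_\sigma^\dagger|^2
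\le(\sqrt p+|y|)^2\le\eta$.

Let $P_0$ and $P_2$ project on the empty and doubly occupied dot. After
loading we have $\langle\hat n\rangle\ge2-2\eta$ and
$\langle1-P_2\rangle\le2\eta$. If ${\cal U}$ is the evolution operator of
the unloading stroke, then
\begin{equation}
|(1-P_0){\cal U}|\le|(1-P_0){\cal U}P_2|+|1-P_2|
\le\sqrt\lambda+\sqrt{2\eta}.
\end{equation}
The final occupation is thus at most
$2(\sqrt\lambda+\sqrt{2\eta})^2\le4\lambda+8\eta$. With the normal
contact closed, all the charge that left the dot has entered the
superconductor. This proves Eq.~(\ref{bound}).

For any $U$ and $T$, $\eta$ can be made arbitrarily small by increasing
$B$ and $t_0$. The probability $\lambda$ does not depend on $U$ at all.
For an adiabatic passage, as used for two dots in
Ref.~\onlinecite{brange}, it has the Landau-Zener value
$\exp(-\pi\Gamma_S^2/\dot\xi)$. A slow enough passage therefore gives
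$2e$ even when $\Gamma_S\ll U$. This is consistent with
Eq.~(\ref{threshold}), where the period goes to infinity before
$\Gamma_N$ goes to zero and the dot has time to relax to the doublet.
When the normal contact is fully closed, parity conservation forbids that
relaxation.

These results have a simple interpretation. The argument against pumping
counts electrons on the dot, but once the superconducting contact is open
only the parity of the dot and superconductor is conserved. The empty and
doubly occupied dots then belong to the same singlet phase. The two
Coulomb resonances are the ends of one line, which carries the total
weight $2e$ of the noninteracting resonance line, with $e\,dq$ on each
element. Two electrons may enter one after the other at the two ends and
leave as a pair above the top. If only one enters, the dot can return to
the singlet by exchanging a quasiparticle with the normal lead. In the
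Kondo regime this quasiparticle is neutral on average, and the net charge
is $e$. Our treatment is limited to one level, one normal channel and
zero magnetic field. The adiabatic formulas rely on the Fermi-liquid
property, which we have taken from earlier work, and
Eqs.~(\ref{cubic}), (\ref{cross}), (\ref{small}) and (\ref{kondo}) hold
in the limits stated with them. The bound (\ref{bound}) does not need
that property, but we have proved it only for an infinite gap. At finite
gap and temperature, quasiparticles from the superconductor can change
the parity, and we have not calculated the resulting error.

\section*{Acknowledgments}
The use of the Friedel sum rule in pumping comes from
Refs.~\onlinecite{aono} and \onlinecite{split05}. Writing the pumped
charge as a line integral over scattering angles follows
Ref.~\onlinecite{levinson}.

\end{document}
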